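\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{polyrule}{Rule}[section]

\newcommand{\PIC}{\textsc{Proper Interval Completion}}
\newcommand{\BCC}{\textsc{Bi-clique Chain Completion}}
\newcommand{\BCD}{\textsc{Bipartite Chain Deletion}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wt}{wt}

\title{A subquadratic vertex kernel for \textsc{Proper Interval Completion}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the \PIC{} problem, one has to decide whether a graph can be turned
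into a proper interval graph by adding at most $k$ edges. The smallest
kernel known so far, due to Bessy and Perez, has $O(k^3)$ vertices. We
give a kernel with $O(k^{5/3}\log k)$ vertices, using rules that only
delete vertices. We also show that such rules cannot reach a linear
bound: a graph with optimum $k$ always has an induced subgraph with
$O(k^{3/2}\log k)$ vertices and the same optimum, and the exponent
$3/2$ is best possible. Finally, we improve the kernel for \BCD{} from
$O(k^2)$ to $O(k^{3/2})$ vertices.
\end{abstract}

\section*{Introduction}

A \emph{completion problem} asks for few edges whose addition puts a
graph into a prescribed class. Most of these problems are NP-complete,
and they are usually parameterized by the number $k$ of added edges
(see~\cite{CDFG23} for a survey). A \emph{kernelization algorithm}
maps an instance, in polynomial time, to an equivalent instance whose
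size is bounded by a function of $k$, called the \emph{kernel}. This
paper is about the number of vertices in a kernel for the following
problem.

\medskip
\noindent\PIC{}:\\
\textbf{Input}: A graph $G=(V,E)$ and an integer $k\ge 1$.\\
\textbf{Parameter}: $k$.\\
\textbf{Question}: Can at most $k$ edges be added to $G$ so as to
obtain a proper interval graph?
\medskip

The problem comes from the physical mapping of DNA and is
NP-complete~\cite{GKS94}. Kaplan, Shamir and Tarjan~\cite{KST99} proved
it fixed-parameter tractable, and Bliznets, Fomin, Pilipczuk and
Pilipczuk~\cite{BFPP15} solved it in time subexponential in $k$. Bessy
and Perez gave the first polynomial kernel, with $O(k^5)$
vertices~\cite{BP11}, and lowered the bound to $O(k^3)$ in the journal
version of their paper~\cite{BP13}. To our knowledge this has not been
improved. It is still the bound quoted by Sheng, Bai and
Xiao~\cite{SBX26}, who recently found polynomial kernels for
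\textsc{Interval Completion}. For the related \BCD{} problem, kernels
with $O(k^2)$ vertices are given in~\cite{BP11,DDLS15}, following work
of Guo~\cite{Guo07} on the case of a fixed bipartition.

\paragraph{Our results} We prove that \PIC{} has a kernel with
$O(k^{5/3}\log k)$ vertices (Theorem~\ref{thm:kernel}). The algorithm
is deterministic, and it either rejects the instance or returns an
induced subgraph with the same parameter. One would like to reach
$O(k)$ vertices, but deleting vertices cannot achieve this. We show that
$O(k^{3/2}\log k)$ vertices always suffice to preserve an optimum of
value $k$, and that $\Omega(k^{3/2})$ are sometimes needed
(Theorem~\ref{thm:extremal}). This upper bound is existential, so a gap
between $3/2$ and $5/3$ remains for polynomial-time algorithms. For
\BCD{} we obtain a kernel with $O(k^{3/2})$ vertices
(Corollary~\ref{cor:bcd}).

The algorithm first computes a completion that touches only $O(k)$
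vertices, although it may add far more than $k$ edges. By splicing this
completion into an optimal one, we bound the number of edges that an
optimal solution adds near each place of the graph. These local budgets
then replace $k$ in the reduction rules.

Several ingredients have earlier sources. Our two main rules descend
from the $K$-join rule and the branch rules of~\cite{BP11}. Separating
the vertices with few added edges from the others is a device
of~\cite{BFPP15}. Difference constraints are a classical tool for unit
interval representations~\cite{Pir90,KKO14}. The auxiliary graph of
Section~\ref{sec:reference} is a variant of Gallai's forcing
relation~\cite{Gal67}, and a similar graph on non-edges appears
in~\cite{SBX26}. Our counting arguments follow the proof of the
Hardy--Littlewood maximal inequality.

\paragraph{Outline} Section~\ref{sec:prelim} describes completions as
placements of the vertices on a line. Section~\ref{sec:pic} contains
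the rules, the computation of the initial completion, the kernel and
the lower bound. Section~\ref{sec:bcc} deals with chain graphs.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Proper interval graphs}

Graphs are finite and simple. We denote by $N[u]$ the closed
neighborhood of $u$, set $N[B]=\bigcup_{u\in B}N[u]$, and write
$u\sim w$ if $w\in N[u]$. In an ordering of the vertices, an edge $ap$
\emph{covers} the pair $uw$ if $a\le u<w\le p$. In asymptotic bounds we
assume $k\ge2$.

\begin{theorem}[\cite{Rob69,LO93}]
\label{thm:char}
For a graph $H$, the following are equivalent:
\begin{enumerate}[(i)]
\item $H$ is a proper interval graph;
\item the vertices of $H$ can be placed on the real line so that two of
them are adjacent exactly when they are at distance less than $1$;
\item $H$ has an ordering in which every pair covered by an edge is an
edge.
\end{enumerate}
\end{theorem}

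\begin{definition}[Layout]
A \emph{layout} of $G=(V,E)$ is a map $x:V\to\mathbb R$ such that
$|x(u)-x(w)|<1$ for every edge $uw$, and no two vertices have values
that differ by an integer. Two vertices are \emph{$x$-close} if
$|x(u)-x(w)|<1$, and we write $u\prec_x w$ if $x(u)+1<x(w)$. The
non-adjacent $x$-close pairs are the \emph{fill edges} of $x$, and they
form the set $F_x$. A vertex is \emph{affected} if it lies in a fill
edge, and \emph{intact} otherwise.
\end{definition}

Let $\opt(G)$ be the least number of edges needed to complete $G$ into
a proper interval graph. By Theorem~\ref{thm:char},
$\opt(G)=\min_x|F_x|$, and $\opt(G)$ is at most the number of covered
non-edges in any ordering of $G$. Deleting a vertex never increases
$\opt$.

To \emph{reflect} a layout is to negate it. Each statement below has a
mirror image, which we use freely. An intact vertex $e$ is adjacent
exactly to the vertices close to it. Hence a path that avoids $N[e]$
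stays on one side of $e$.

\begin{lemma}
\label{lem:sides}
Let $x$ be a layout of a connected graph $G$, and let $u\prec_x e$ be
intact vertices. If $w\prec_x e$ and $x(w)<x(u)+1$, then $u$ and $w$
are in the same component of $G-N[e]$. In particular, they are on the
same side of $e$ in every layout in which $e$ is intact.
\end{lemma}

\begin{proof}
This is clear if $w\sim u$. Otherwise $w\prec_x u$. Follow a path from
$w$ to $e$ up to its first vertex $w'$ with $x(w')>x(u)-1$. Then
$x(w')<x(u)$, so $w'\sim u$ and the path has not yet met $N[e]$.
\end{proof}

We also use the following standard fact, obtained by taking a minimal
subfamily.

\begin{observation}
\label{obs:cover}
A finite family of intervals has a subfamily with the same union in
which every point lies in at most two intervals.
\end{observation}

\subsection{Systems of separations}

A \emph{system} on $G$ is a set $D$ of ordered pairs $(a,b)$ with
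$a\not\sim b$. We write $a\to b$ for $(a,b)\in D$. A layout $y$
\emph{satisfies} $D$ if $a\prec_y b$ whenever $a\to b$. A \emph{walk}
consists of \emph{up steps} $a\to b$, of height $+1$, and \emph{down
steps} along edges of $G$ in either direction, of height $-1$. A
\emph{bad cycle} is a closed walk with at least one step and total
height at least $0$.

\begin{lemma}
\label{lem:system}
A system is satisfied by some layout if and only if it has no bad
cycle. Such a layout can then be computed in polynomial time.
\end{lemma}

\begin{proof}
If $y$ satisfies the system, then $y(b)-y(a)$ exceeds the height of any
step from $a$ to $b$, so there is no bad cycle. Conversely, require
$y(b)-y(a)\ge h+1/(|V|+1)$ for every step of height $h$ from $a$ to
$b$. If there is no bad cycle, the right-hand sides have negative sum
on every simple cycle. The Bellman--Ford algorithm then finds a
solution, and a small perturbation makes it a layout.
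\end{proof}

A vertex $u$ is \emph{complete} if $u\to w$ or $w\to u$ for every
$w\not\sim u$.

\begin{lemma}
\label{lem:shortest}
Let $u=w_0,w_1,\dots,w_\ell=u$ be a shortest bad cycle, with $u$
complete and $\ell\ge4$. Let $h_i$ be the total height of its first $i$
steps. Then $h_\ell=0$, and one of the following holds:
\begin{enumerate}[(i)]
\item $\ell=4$ and $h_2=0$;
\item $u\to w_i$ and $h_i\ge2$ for all $2\le i\le\ell-2$;
\item $w_i\to u$ and $h_i\le-2$ for all $2\le i\le\ell-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A shortest bad cycle repeats no vertex. Let $2\le i\le\ell-2$. Closing
one of the two arcs between $u$ and $w_i$ by a single step gives a
shorter closed walk, which must have negative height. Thus $w_i\sim u$
implies $0\le h_\ell\le h_i\le0$, while $u\to w_i$ implies $h_i\ge
h_\ell+2$, and $w_i\to u$ implies $h_i\le-2$. Consecutive heights
differ by exactly $1$. So the same alternative holds for all $i$, and
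the first one requires $\ell=4$. In the second one $h_\ell\le
h_2-2\le0$, and in the third one $h_\ell\le h_{\ell-2}+2\le0$.
\end{proof}

\section{Kernel for \PIC}
\label{sec:pic}

A \emph{reference} for $G$ is a layout $x$ together with a set $X$ that
contains all its affected vertices. We write $U=V\setminus X$. A
reference restricts to every induced subgraph. The rules assume that
one is given, and Section~\ref{sec:reference} shows how to find one
with $|X|=O(k)$.

\subsection{Reduction rules}

All the rules delete vertices and leave $k$ unchanged. A rule is
\emph{safe} if it preserves $\min(\opt(G),k+1)$. Since $\opt$ is
additive over connected components, the first rule is safe.

\begin{polyrule}[Connected components]
\label{rule:cc}
Delete every connected component that contains no fill edge of $x$.
\end{polyrule}

The other rules work inside one component. \emph{For the rest of this
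subsection, $G$ is connected and $F_x\ne\emptyset$}. We set
$\kappa=\min(k,|F_x|)$. As $\opt(G-v)\le|F_x|$, deleting $v$ is safe
provided that $\opt(G)\le|F_z|$ for every optimal layout $z$ of $G-v$
with $|F_z|\le\kappa$.

The \emph{layers} are the non-empty sets $V_i=\{w: i\le x(w)<i+1\}$
with $i\in\mathbb Z$. Their indices are consecutive. We set
\[
U_i=U\cap V_i,\qquad m_i=|X\cap V_i|,\qquad M_i=m_{i-2}+\dots+m_{i+2}.
\]
Each $U_i$ is a clique. The words \emph{first} and \emph{last} refer to
the order given by $x$.

\subsubsection{Bounding the size of a layer}

Fix a layer and list $B=U_i$ as $u_1,\dots,u_n$ in the order of $x$.
Let $R=N[u_n]\setminus N[u_1]$ and $L=N[u_1]\setminus N[u_n]$. We first
show how to make a run of consecutive vertices of $B$ intact.

Let $s=u_p$, $t=u_q$ and $I=\{u_{p+1},\dots,u_{q-1}\}$, and let $v\in
I$. Let $z$ be a layout of $G-v$ in which $s$ and $t$ are intact,
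reflected so that $z(s)<z(t)$. Put $J^+=N[t]\setminus N[s]\subseteq R$
and $J^-=N[s]\setminus N[t]\subseteq L$. For both $y=x$ and $y=z$, we
have
\[
J^+=\{w: y(s)+1<y(w)<y(t)+1\},\qquad J^-=\{w: y(s)-1<y(w)<y(t)-1\}.
\]
Let $C^0=\{b\in X: z(s)<z(b)<z(t)\}$. Let $C^+$ be the set of vertices
$c$ such that
\begin{itemize}
\item $z(c)>z(s)+2$ and $c$ is $z$-close to a vertex of $J^+$, and
\item $c\in X$, or $c$ has no neighbor in $R$.
\end{itemize}
The set $C^-$ is defined by the mirror conditions. Finally, let $\Phi$
consist of the pairs between $X\cap J^+$ and $C^0\cup C^+$, and the
pairs between $X\cap J^-$ and $C^0\cup C^-$.

\begin{lemma}
\label{lem:run}
The graph $G$ has a layout in which every vertex of $I$ is intact and
every fill edge belongs to $F_z\cup\Phi$.
\end{lemma}

\begin{proof}
Call $w\notin I$ \emph{right} if $z(w)>z(s)+1$, and \emph{left} if
$z(w)<z(t)-1$. A left vertex and a right vertex are distinct and
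non-adjacent. For $u\in I$ we have $N[s]\cap N[t]\subseteq
N[u]\subseteq N[s]\cup N[t]$. So every non-neighbor of $u$ is left or
right, and every neighbor $w\notin I$ of $u$ satisfies
$z(s)-1<z(w)<z(t)+1$.

Define a system as follows. For $u\in I$ and $w\not\sim u$, put $u\to
w$ if $w$ is right and $w\to u$ if $w$ is left. For $a,b\notin I$, put
$a\to b$ if $a\prec_z b$ and $ab\notin\Phi$. Any layout that satisfies
this system proves the lemma. Note that
\begin{equation}
\label{eq:right}
\text{if $a$ is right and $a\to c$, then $z(c)>z(s)+2$, so $c$ is right
and $c\notin N[I]$.}
\end{equation}
Indeed $c\notin I$, as $a$ is not left.

Suppose that there is a bad cycle, and take a shortest one. It contains
some $u\in I$, because $z$ satisfies the pairs outside $I$. The vertex
$u$ is complete. A bad cycle of length at most $3$ would make a left
vertex equal or adjacent to a right one, or would contradict
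\eqref{eq:right} or its mirror image. By Lemma~\ref{lem:shortest}, four
cases remain up to symmetry.

\begin{enumerate}[(i)]
\item \emph{The cycle is $u\to a\sim b\sim a'\to u$.} If $a\in J^+$ and
$a'\in J^-$, then $a'\prec_x u\prec_x a$, so $b$ cannot exist.
Otherwise, say $a\notin J^+$. Then $z(a)>z(t)+1$, so $b\notin I$ and
$z(a)-z(a')>2$, which is again impossible.

\item \emph{The cycle is $u\sim a\to b\to c\sim u$.} Here $b\notin I$
by case (i), and $a,c\notin I$ by \eqref{eq:right} and its mirror
image. So $a\prec_z b\prec_z c$, which gives $a\in J^-$, $c\in J^+$ and
$z(s)<z(b)<z(t)$. Thus $b$ is adjacent to $s$ and $t$, and
$x(a)<x(b)<x(c)<x(a)+2$. One of the pairs $ab$ and $bc$ is therefore in
$F_x$. Its ends are in $X$, so it belongs to $\Phi$, a contradiction.

\item \emph{The cycle is $u\to a\sim b\to a'\sim u$.} If $a'\in I$,
then $b$ is left and adjacent to the right vertex $a$. If $b\in I$,
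then $a,a'\in J^+$, so $u\prec_x a\sim b$ and $b\prec_x a'\sim u$,
which gives $x(u)<x(b)<x(u)$. Hence $a',b\notin I$ and
\[
z(s)+1<z(a)<z(b)+1<z(a')<z(t)+1.
\]
So $a,a'\in J^+$ and $z(s)<z(b)<z(t)$. It follows that
$x(a')-1<x(u)<x(b)<x(s)+1<x(a')$. Thus $ba'\in F_x$, and again
$ba'\in\Phi$.

\item \emph{The cycle is $u\to a\to c\cdots c'\sim a'\sim u$, as in
Lemma~\ref{lem:shortest}(ii)}, possibly with $c=c'$. The part from $c$
to $c'$ avoids $I$ and has height $0$, so
\[
z(c')\ge z(c)>z(a)+1>z(s)+2.
\]
Hence $a'\notin I$ and $z(a)<z(a')<z(t)+1$. It follows that $a,a'\in
J^+$, that $c$ is $z$-close to $a'$, and that $x(a')<x(u)+1<x(a)$.

We have $x(c')>x(a')-1>x(s)$ and $c'\not\sim s$. Therefore
$x(a)-1<x(s)+1<x(c')<x(a)+1$. So $ac'\in F_x$, and $a,c'\in X$.

Since $ac\notin\Phi$, we have $c\notin C^+$. This means that $c\in U$
and that $c$ has a neighbor in $R$, so $x(u_1)<x(c)<x(u_n)+2$. From
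$c\not\sim s$ we get $x(c)>x(s)+1$, and then from $c\not\sim a$ we get
$x(c)>x(a)+1$.

As $c\ne c'$, the vertex $d$ preceding $c'$ on the cycle has height
$3$. So $d\sim c'$ and $z(d)>z(c)+1$. In particular, $d$ is adjacent
neither to $c$ nor to $u_n$. Since $x(d)>x(c')-1>x(s)$, we obtain
\[
x(c)-1<x(u_n)+1<x(d)<x(a')+2<x(c)+1.
\]
Thus $cd\in F_x$, contradicting $c\in U$. \qedhere
\end{enumerate}
\end{proof}

\begin{lemma}
\label{lem:layer}
There is a constant $c_1$ with the following property. Let $\beta\ge1$
be an integer, and suppose that
$|U_i|>c_1\bigl(\beta\log(M_i+2)+\sqrt\beta\,M_i\bigr)$. Then one can
find in polynomial time a vertex $v\in U_i$ such that $\opt(G)\le|F_z|$
for every layout $z$ of $G-v$ in which at most $\beta$ fill edges meet
$N[U_i]$.
\end{lemma}

\begin{proof}
We keep the above notation. Let $\sigma=\lceil\sqrt\beta\,\rceil$ and
$X'=X\cap(V_{i-2}\cup\dots\cup V_{i+2})$. List $X\cap R$ as
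$a_1,\dots,a_r$ in the order of $x$. For a vertex $c$, let $\lambda(c)$
and $\rho(c)$ be the least and the greatest $j$ with $a_j\sim c$. If
there is none, let $\lambda(c)=r+1$ and $\rho(c)=0$. Give $a_j$ the
weight
\[
\wt(a_j)=\Bigl\lceil\frac{2\beta}{r+1-j}\Bigr\rceil+4\sigma
+\bigl|\{c\in X':|\lambda(c)-j|\le2\sigma\}\bigr|
+\bigl|\{c\in X':|\rho(c)-j|\le2\sigma\}\bigr|,
\]
and weight $X\cap L$ symmetrically. For $p<q$, let $\wt(p,q)$ be the
weight of $X\cap(N[u_p]\bigtriangleup N[u_q])$. Then
$\wt(p,q)=\sum_{p\le j<q}\wt(j,j+1)$ and
$\wt(1,n)=O(\beta\log(M_i+2)+\sigma M_i)$.

Call a non-empty run $\{u_{p+1},\dots,u_{q-1}\}$ \emph{overloaded} if
it has at most $\wt(p,q)$ vertices. Apply Observation~\ref{obs:cover}
to the overloaded runs. Each term $\wt(j,j+1)$ is counted by at most
four of the selected runs, so their union has at most $4\wt(1,n)$
vertices. If $c_1$ is large enough, we can thus choose $v\in B$ outside
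all overloaded runs, and not among the first or the last $\beta+1$
vertices of $B$.

Let $z$ be as in the statement. Since $B$ is a clique, distinct
vertices of $B$ lie in distinct fill edges, and at most $\beta$ of them
are affected in $z$. Let $s=u_p$ and $t=u_q$ be the nearest vertices of
$B$ before and after $v$ that are intact in $z$, and apply
Lemma~\ref{lem:run}. The new layout loses at least $|I|-1$ fill edges
and gains at most $|\Phi|$. As $I$ is not overloaded,
$\wt(p,q)\le|I|-1\le\beta$. It remains to prove $|\Phi|\le\wt(p,q)$,
which follows from the next claim and its mirror image.

\begin{claim}
If $a_j\in J^+$, then $|C^0|+|C^+|\le\wt(a_j)$.
\end{claim}

\emph{Proof.} Let $X\cap J^+=\{a_g,\dots,a_h\}$. This set has weight at
most $\beta$, so $h-g<\sigma$ and $h-g+1\le(r+1-g)/2$. The latter gives
$r+1-h\ge(r+1-j)/2$. The vertices $a_1,\dots,a_{g-1}$ are adjacent to
both $s$ and $t$, and $a_{h+1},\dots,a_r$ to neither.

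Let $b\in C^0$. Then $b\in X'$, and $b$ is $z$-close to all of
$a_1,\dots,a_{g-1}$ and to none of $a_{h+1},\dots,a_r$. So either
$g-\sigma\le\rho(b)\le h$, in which case $|\rho(b)-j|\le2\sigma$, or
$b$ has at least $\sigma$ fill edges to $R$. The latter holds for at
most $2\beta/\sigma\le2\sigma$ vertices.

Let $c\in C^+$. Then $z(s)+2<z(c)<z(t)+2$, so $c\notin N[B]$ and
$\lambda(c)\ge g$. As $u_n$ is adjacent to $a_g$ and to $s$, we have
$z(s)<z(u_n)<z(s)+1$. The vertices $a_{h+1},\dots,a_r$ are neighbors of
$u_n$ outside $N[s]\cup N[t]$, so $z$ places them between $z(t)+1$ and
$z(s)+2$. They are therefore $z$-close to $c$.

If $c$ has no neighbor in $R$, it has fill edges to $a_{h+1},\dots,a_r$
and to a vertex of $J^+$. There are at most
$\beta/(r+1-h)\le2\beta/(r+1-j)$ such vertices. Otherwise $c\in X'$.
Then either $g\le\lambda(c)\le h+\sigma$, in which case
$|\lambda(c)-j|\le2\sigma$, or $c$ is one of at most $\sigma$ vertices
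of $C^+$ with at least $\sigma$ fill edges to $R$. Adding these bounds
proves the claim. \hfill$\diamond$

\medskip
This completes the proof of Lemma~\ref{lem:layer}.
\end{proof}

\subsubsection{Cutting a layout}

Lemma~\ref{lem:layer} can always be used with $\beta=k$, but we cannot
afford this budget in every layer. To justify smaller budgets, we will
replace a part of a layout by the reference. We now bound the cost of
the two junctions that this creates.

Fix $v\in U$ and a layout $z$ of $G-v$. A \emph{wall} is a vertex of
$U\setminus\{v\}$ that is intact in $z$. For a wall $e$ with
$x(e)<x(v)$, let $G_e$ be the subgraph induced by $\{w: x(w)\le
x(e)\}$. It is connected and does not contain $v$.

\begin{definition}[Cut]
A \emph{left cut at $e$} is an ordered set $A\subseteq\{w: w\prec_x
e\}$. Order $G_e$ by listing $A$, and then the other vertices according
to $x$. A pair covered by an edge with an end in $A$ is \emph{costly},
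unless it is $z$-close, or it is $x$-close and disjoint from $A$. The
\emph{price} of the cut is its number of costly pairs. Right cuts are
defined symmetrically.
\end{definition}

The price does not change if $z$ is reflected, so we may reflect $z$
separately for each cut.

\begin{observation}
\label{obs:splice}
Let $A$ be a left cut at $e$ and $A'$ a right cut at $e'$, of total
price $\pi$. Suppose that $\Delta$ fill edges of $z$ meet $\{w:
x(e)<x(w)<x(e')\}$, and that $\phi$ fill edges of $x$ avoid $A\cup A'$.
Then $\opt(G)\le|F_z|-\Delta+\phi+\pi$.
\end{observation}

\begin{proof}
List $A$, then $V\setminus(A\cup A')$ according to $x$, and then $A'$.
An edge that avoids $A\cup A'$ covers only $x$-close pairs that avoid
$A\cup A'$. An edge with an end in $A$ covers only pairs of $G_e$, and
hence none of the $\Delta$ fill edges. The same holds for $A'$. The
bound follows by counting the covered non-edges.
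\end{proof}

For $e\in U$ with $x(e)<x(v)$, let $N^-(e)=\{w: x(e)-1<x(w)<x(e)\}$ and
\[
Q(e)=\{w: w\prec_x e,\ z(w)>z(e)-1\},\qquad
S(e)=\{w: x(w)<x(e),\ z(w)>z(e)-2\}.
\]
Both $N^-(e)$ and $Q(e)$ are subsets of $S(e)$.

\begin{lemma}
\label{lem:basiccut}
Let $e^*$ be a wall and $e\in U$, with $x(e)\le x(e^*)<x(v)$. The set
$A=\{w: w\prec_x e\}\setminus Q(e)$, ordered by $z$, is a left cut at
$e^*$ of price at most $\bigl(|Q(e)|+|X\cap N^-(e)|\bigr)\,|S(e)|$.
\end{lemma}

\begin{proof}
Edges inside $A$ cover only $z$-close pairs. Let $ap$ be an edge with
$a\in A$ and $p\notin A$. Then $p\in Q(e)\cup N^-(e)$, so
$z(a)>z(e)-2$, and every pair covered by $ap$ lies in $S(e)$. Consider
such a pair $uw$ with no end in $Q(e)\cup(X\cap N^-(e))$. If both ends
are in $A$, it is $z$-close. If both are in $N^-(e)$, it is $x$-close.
If $u\in A$ and $w\in U\cap N^-(e)$, then $x(a)<x(w)\le x(p)$ gives
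$w\sim a$, so $z(a)\le z(u)<z(w)<z(a)+1$. In no case is the pair
costly.
\end{proof}

The next lemma is the source of the exponent $5/3$. If none of the
above cuts is cheap, then few vertices can have moved far to the left
between $x$ and $z$, and we can afford to move these vertices back.

\begin{lemma}
\label{lem:cut}
Let $\beta\ge1$ and $\beta^{1/3}\le\mu\le\beta^{1/2}$. Let
$e_0,e_1,e_2,e_3$ be walls with $x(e_j)+2<x(e_{j+1})$ for $j=0,1,2$ and
$x(e_3)<x(v)$. Suppose that $W=\{w: x(e_0)\le x(w)\le x(e_3)\}$
contains at most $\mu$ vertices of $X$ and meets at most
$K=\beta/\sqrt\mu$ fill edges of $z$. Then there is a left cut at $e_3$
of price at most $12\beta$ that contains every vertex of $G_{e_3}-W$.
\end{lemma}

\begin{proof}
We work in $G_{e_3}$, and fill edges are those of $z$. Reflect $z$ so
that $e_0\prec_z e_1$. Lemma~\ref{lem:sides} and its mirror image give
the following facts.
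\begin{enumerate}[(a)]
\item If $w$ is a wall with $e_0\prec_x w$, then every $u\in U\setminus
N[w]$ is on the same side of $w$ in $z$ as in $x$.
\item If $w\notin W$, then $w\prec_z e_1$. If $x(w)>x(e_2)$, then
$e_1\prec_z w$.
\end{enumerate}
For (a), note that $w$ is on the same side of $e_0$ as $e_1$, so
$e_0\prec_z w$. If $u\prec_x w$, then $u$ is on the same side of $w$ as
$e_0$. If $w\prec_x u$, then $u$ is on the same side of $w$ as $e_3$,
and $w\prec_z e_3$ by the previous case applied to the wall $e_3$. For
(b), the vertex $w$ is on the same side of $e_1$ as $e_0$ or $e_2$,
respectively.

Let $U'$ be the set of vertices $u\in U$ of $G_{e_3}$ with
$e_1\prec_x u$, or equivalently with $e_1\prec_z u$. By (b),
$S(u)\subseteq W$ for all $u\in U'$. Call $u\in U'$ \emph{light} if it
lies in at most $\mu$ fill edges. Let $T$ consist of $X\cap W$ and the
vertices of $U'$ that are not light. Then
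\[
|T|\le\mu+2K/\mu\le3\sqrt\beta ,
\]
and every vertex $w$ with $e_1\prec_z w$ is light or in $T$. Put
$\tau=\beta/\mu$, so that $\tau\ge\sqrt\beta\ge\mu$.

If some $u\in U'$ has $|Q(u)|\le2\mu$ and $|S(u)|\le4\tau$, then
Lemma~\ref{lem:basiccut} gives the required cut. Assume from now on
that there is no such vertex. Say that $w$ \emph{jumps over} $u$ if
$u\prec_x w\prec_z u$. Let $Y$ be the set of vertices $w$ with
$e_1\prec_z w$ that jump over a light vertex.

\begin{claim}
\label{claim:jump}
The set $Y$ contains no light vertex, and $|Y|\le2\sqrt\mu$.
\end{claim}

\emph{Proof.} Suppose that $e_1\prec_z w$ and that $w$ jumps over some
vertex of a set $U''\subseteq U'$. Let $u$ be the first such vertex.
Every $y\in S(u)$ satisfies $y\prec_x w$ and $z(y)>z(w)-1$. If $y\in
U''$, then $z(y)<z(w)+1$ by the choice of $u$. If $y\in U\setminus U'$,
then $z(y)<z(e_1)+1<z(w)$. Therefore
\begin{equation}
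\label{eq:jump}
w\text{ lies in at least }|S(u)|-\mu-|U'\setminus U''|\text{ fill
edges.}
\end{equation}

As $Q(u)\subseteq S(u)$, our assumption gives $|S(u)|>2\mu$ for all
$u\in U'$. By \eqref{eq:jump} with $U''=U'$, a light vertex $l$ jumps
over no vertex of $U'$, and hence over no vertex of $U$. So $Q(l)$
contains only vertices of $X\cap W$ and vertices joined to $l$ by a
fill edge. Thus $|Q(l)|\le2\mu$, and consequently $|S(l)|>4\tau$.

Now let $U''$ be the set of light vertices. By \eqref{eq:jump}, each
vertex of $Y$ lies in more than $4\tau-3\sqrt\beta\ge\tau$ fill edges.
Hence $|Y|\le2K/\tau=2\sqrt\mu$. \hfill$\diamond$

\medskip
\emph{The set $A$.} Write $e=e_3$, $Q=Q(e)$ and $N^-=N^-(e)$, and
translate $z$ so that $z(e)=0$. Since $e$ is a wall, $z>1$ on $Q$. If
$Q=\emptyset$, let $P=\emptyset$. Otherwise let $\theta=\min_{w\in
Q}x(w)$. By (a) and Lemma~\ref{lem:sides},
\begin{equation}
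\label{eq:gap}
x(u)<\theta-1\quad\text{for every }u\in U\text{ with }u\prec_x e.
\end{equation}
In this case, let $P$ be the set of vertices $w\prec_x e$ with
$x(w)\ge\theta$ that belong to $Q$ or have a neighbor in $N^-$. By
\eqref{eq:gap}, $Q\subseteq P\subseteq X\cap W$.

Let $A=\{w: w\prec_x e\}\setminus P$, so that $z<-1$ on $A$. Call an
edge $ap$ with $a\in A$ and $p\notin A$ \emph{crossing}, and call $a$
an \emph{anchor}. Such a vertex $p$ lies in $N^-$ or in $P\setminus Q$.
If $Q=\emptyset$, every anchor $a$ satisfies $x(a)>x(e)-2$ and
$z(a)>-2$. If $Q\ne\emptyset$, it satisfies $x(a)>\theta-1$, so $a\in
X$ and $x(a)>x(u)$ for all $u\in U\cap A$. In both cases $x(a)>x(e_2)$,
and thus $e_1\prec_z a$.

\medskip
\emph{The order on $A$.} For $w\in A$, define
\[
z'(w)=\max\Bigl(z(w),\ \max_{l,a}\bigl(z(l)-\dist_{G[A]}(a,w)\bigr)\Bigr),
\]
where $a$ ranges over the anchors in $X$, and $l$ over the light
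vertices of $A$ with $x(l)<x(a)$. Then $z'<-1$, and $z'$ changes by at
most $1$ along an edge of $G[A]$. Order $A$ by $z'$, breaking ties by
$x$.

Call $w$ \emph{moved} if $z'(w)>z(w)$. For a moved vertex, fix a
\emph{witness} $(l,a,j)$ with $j=\dist_{G[A]}(a,w)$ and $z'(w)=z(l)-j$,
and a \emph{witness path} $a=w_0,\dots,w_j=w$ in $G[A]$. For $1\le i\le
j$ we have $z(w_i)\le z(w)+j-i<z(l)-i$, so $w_i\not\sim l$. Since
$x(a)>x(l)$, induction gives $l\prec_x w_i$. Thus $x>x(l)$ on the
witness path. In particular the path avoids $N[e_1]$, so $e_1\prec_z
w$. We conclude that $w\in X$ if $j=0$, and $w\in Y$ if $j\ge1$.

By Claim~\ref{claim:jump}, no light vertex is moved. Hence
\begin{equation}
\label{eq:before}
\text{a light vertex $l\in A$ precedes every anchor $a\in X$ with
$x(a)>x(l)$.}
\end{equation}
Let $w\in A$ be an end of a pair covered by a crossing edge $ap$.
Either $w$ is moved or $z(w)\ge z(a)$. So $e_1\prec_z w$, and $w$ is
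light or in $T$. If $Q\ne\emptyset$, then $w\in T$ by
\eqref{eq:before}.

There are at most $9\beta/2$ pairs inside $T$. The next two claims
count the other costly pairs.

\begin{claim}
At most $6\beta$ costly pairs lie inside $A$ but not inside $T$.
\end{claim}

\emph{Proof.} Let $u\prec_z w$ be such a pair. Then $z'(w)\le z'(u)+1$.
This is clear if the pair is covered by an edge of $G[A]$. If it is
covered by a crossing edge, then $Q=\emptyset$, and both values lie
between $-2$ and $-1$. So $u$ is moved, with a witness $(l,a,j)$, and
\[
z(u)+1<z(w)\le z(l)-j+1 .
\]
In particular $e_1\prec_z w$, so $w$ lies in $W$ and is light or in
$T$.

We first show that $u\in Y$. This is known if $j\ge1$. If $j=0$, then
$u=a\in T$ and $z(a)<-2$. So $w$ is light and $Q\neq\emptyset$. Then
$x(w)<x(u)$, and $u$ jumps over $w$.

We next show that $w$ is not a wall. Suppose it is, and let $ap$ be a
crossing edge at $a$. We have $w\prec_x y$ for all $y\in P\cup N^-$. If
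$Q\ne\emptyset$, this follows from \eqref{eq:gap}. If $Q=\emptyset$,
then $j\ge1$, so $l\prec_x u$ and $z(w)\le z(l)$. By (a) this excludes
$u\prec_x w$. Hence $w\prec_x u\prec_x e$, which gives the assertion.

It follows that $p$ is joined to $e$ by a path that avoids $N[w]$, so
$w\prec_z p$. Therefore $z(a)>z(w)>z(u)+1$, which forces $j\ge2$. Then
$w\prec_z l$, and $w\prec_x l$ by (a). So the witness path from $a$ to
$u$ avoids $N[w]$. This is impossible, since $z(u)<z(w)<z(a)$.

At most $\mu+2K\le3K$ vertices of $W$ are not walls, so there are at
most $3K|Y|\le6\beta$ pairs. \hfill$\diamond$

\begin{claim}
At most $\beta$ costly pairs lie neither inside $A$ nor inside $T$.
\end{claim}

\emph{Proof.} Let $uw$ be such a pair, with $u$ before $w$. It is
covered by a crossing edge $ap$, and $w\in P\cup N^-$ with $x(w)\le
x(p)$.

Suppose that $u\notin A$. If $u\in N^-$, the pair is $x$-close.
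Otherwise $u\in P\subseteq T$, so $w$ and $p$ lie in $N^-$. As $a\notin
P$, we get $x(a)<\theta\le x(u)<x(w)\le x(p)$, and the pair is again
$x$-close. Hence $u\in A$.

Suppose that $w\in X$. Then $u$ is light, $Q=\emptyset$ and $w\in N^-$.
If $a\in X$, then \eqref{eq:before} gives $x(a)<x(u)<x(w)\le x(p)$, so
$u\sim w$. If $a\in U$, then $a\sim w$ and $z(a)\le z'(u)=z(u)<z(w)$.
In both cases the pair is $z$-close. Hence $w\in U\cap N^-$.

Now $w\sim a$, so $z(u)<z(w)-1<z(a)\le z'(u)$ and $z(a)>-2$. Thus $u$
is moved, and $z'(u)>-2$ shows that its witness has the form $(l,u,0)$.
So $u\in X\cap W$. As $x(l)<x(u)$ and $u\prec_x w$, we have $l\not\sim
w$. Moreover $z(w)-1<z(l)<z(w)$, so $lw$ is a fill edge. There are at
most $\mu$ choices for $u$, and then at most $\mu$ for $w$ because $l$
is light. Finally, $\mu^2\le\beta$. \hfill$\diamond$

\medskip
The price of $A$ is therefore at most $9\beta/2+6\beta+\beta\le12\beta$.
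\end{proof}

\subsubsection{Computing local budgets}

Fix $\gamma\in\{1/3,1/2\}$. The kernel uses $\gamma=1/3$, and
Theorem~\ref{thm:extremal} uses $\gamma=1/2$. For the first and the
last layer, let $f_i=\kappa$. For any other layer, let $f_i$ be the
minimum of $\kappa$ and the number of fill edges of $x$ that meet
$V_i$. For an interval $I$ of layers, let
\[
m(I)=\sum_{i\in I}m_i,\qquad f(I)=\sum_{i\in I}f_i,\qquad
\nu_\beta(I)=\sum_{i\in I}\min(|U_i|,\beta).
\]
A layer $i$ is \emph{$\beta$-calm} if every interval $I$ containing $i$
satisfies
\[
\nu_\beta(I)>c_2\bigl(\beta^{1-\gamma}m(I)+\beta^{\gamma/2}f(I)\bigr),
\]
where $c_2$ is an absolute constant fixed in the next proof.

\begin{lemma}
\label{lem:calm}
Let $\beta\ge1$, let layer $i$ be $\beta$-calm, and let $v\in U_i$. Let
$z$ be an optimal layout of $G-v$ with $|F_z|\le\kappa$. Let $w_1$ be
the last wall with $x(w_1)<x(v)-2$, and $w_1'$ the first wall with
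$x(w_1')>x(v)+2$. A wall that does not exist is placed at $-\infty$ or
$+\infty$, respectively. Then at most $48\beta$ fill edges of $z$ meet
$Z_0=\{w: x(w_1)<x(w)<x(w_1')\}$.
\end{lemma}

\begin{proof}
Let $\mu=\beta^\gamma$. For $j\ge1$, let $w_{j+1}$ be the last wall
with $x(w_{j+1})<x(w_j)-2$, with the same convention. Consider the
\emph{windows}
\[
W_j=\{w: x(w_{3j+1})\le x(w)\le x(w_{3j-2})\},\qquad j=1,2,\dots
\]
A window is \emph{terminal} if $w_{3j+1}$ does not exist. It is
\emph{good} if it satisfies the hypotheses of Lemma~\ref{lem:cut}. Let
$W^-$ be the terminal or good window of least index, and call the
windows of smaller index \emph{skipped}. Proceed symmetrically on the
right of $v$ to obtain $W^+$.

Let $Z\supseteq Z_0$ be the set of vertices strictly between $W^-$ and
$W^+$, and let $\Delta$ be the number of fill edges of $z$ that meet
$Z$. Let $I$ be the interval of layers that meet $W^-\cup Z\cup W^+$.
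We claim that
\[
\Delta\le f(I)+24\beta .
\]
This is clear if $f(I)\ge\kappa$, which is the case when $W^-$ or $W^+$
is terminal. Otherwise both windows are good, and at most $f(I)$ fill
edges of $x$ meet the layers of $I$. Lemma~\ref{lem:cut}, its mirror
image and Observation~\ref{obs:splice} then give
$|F_z|\le\opt(G)\le|F_z|-\Delta+f(I)+24\beta$, as claimed.

Suppose that $\Delta>48\beta$. Then $\beta<f(I)$ and $\Delta<2f(I)$. A
skipped window contains more than $\mu$ vertices of $X$ or meets more
than $\beta/\sqrt\mu$ fill edges of $z$. Distinct windows share only
walls, and the other vertices of a skipped window lie in $Z$. So the
number $\ell$ of skipped windows satisfies
\[
\ell\le m(I)/\mu+2\Delta\sqrt\mu/\beta .
\]

Every wall in $W^-\cup Z\cup W^+$ is within distance $2$, in $x$, of
$v$ or of one of the $O(\ell+1)$ walls used to define these windows.
Hence the walls of this set, together with $v$, occupy $O(\ell+1)$
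layers. Each of these layers contributes at most $\beta$ to
$\nu_\beta(I)$, and so do the two extreme layers of $I$. In the other
layers of $I$, every vertex of $U$ is affected in $z$. There are at
most $2\Delta$ affected vertices in $Z$, at most $2\beta$ in a good
window, and at most $2\kappa\le2f(I)$ in a terminal one. Altogether,
\[
\nu_\beta(I)=O\bigl(\beta(\ell+1)+f(I)\bigr)
=O\bigl(\beta\,m(I)/\mu+\sqrt\mu\,f(I)\bigr).
\]
Taking for $c_2$ the constant in this bound, we contradict the calmness
of layer $i$.
\end{proof}

For each layer with $U_i\ne\emptyset$, let $\beta_i$ be the least
number in $\{1,2,4,\dots\}$ such that layer $i$ is $\beta_i$-calm or
$\beta_i\ge\kappa$. These \emph{budgets} can be computed in polynomial
time, and they are recomputed after each deletion.

\begin{polyrule}[Large layers]
\label{rule:large}
If $U_i$ satisfies the hypothesis of Lemma~\ref{lem:layer} with
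$\beta=48\beta_i$, delete the vertex given by that lemma.
\end{polyrule}

\begin{polyrule}[Long stretches]
\label{rule:long}
If $\beta_i=1$ and the layers $V_{i-101},\dots,V_{i+101}$ all exist and
avoid $X$, delete a vertex of $U_i$.
\end{polyrule}

\begin{lemma}
\label{lem:safe}
Rules~\ref{rule:large} and~\ref{rule:long} are safe.
\end{lemma}

\begin{proof}
Let $v\in U_i$ be the deleted vertex, and let $z$ be an optimal layout
of $G-v$ with $|F_z|\le\kappa$. At most $48\beta_i$ fill edges of $z$
meet the set $Z_0$ of Lemma~\ref{lem:calm}, either by that lemma or
because $\beta_i\ge\kappa$. Since $N[U_i]\subseteq Z_0$,
Lemma~\ref{lem:layer} settles Rule~\ref{rule:large}.

For Rule~\ref{rule:long}, at most $96$ vertices of $Z_0$ are affected
in $z$. The $97$ layers $V_{i-99},\dots,V_{i-3}$ are non-empty, so
$w_1$ exists and $x(w_1)\ge i-99$. Each component of $G_{w_1}-N[w_1]$
has a vertex $w$ with $x(w_1)-2<x(w)<x(w_1)-1$. All such vertices lie
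in $U$ and so are pairwise adjacent. Thus there is at most one
component, and $Q(w_1)=\emptyset$ after possibly reflecting $z$.
Lemma~\ref{lem:basiccut} gives a left cut at $w_1$ of price $0$.
Symmetrically, there is a right cut at $w_1'$ of price $0$. These two
cuts contain all of $X$, so $\opt(G)\le|F_z|$ by
Observation~\ref{obs:splice}.
\end{proof}

\begin{lemma}
\label{lem:size}
Let $m=|X|$ and $f=\sum_if_i$. If no rule applies to the connected
graph $G$, then
\[
|V|=O\bigl((k^{1-\gamma}m+k^{\gamma/2}f)\log(m+2)\bigr).
\]
\end{lemma}

\begin{proof}
We have $m\ge2$ by Rule~\ref{rule:cc}. By Rule~\ref{rule:long}, only
$O(m)$ layers have $\beta_i=1$. Let $\beta<\kappa$ be a power of two. A
layer with $\beta_i=2\beta$ is not $\beta$-calm. Applying
Observation~\ref{obs:cover} to the intervals that witness this, we get
\[
\sum_{i:\ \beta_i=2\beta}\min(|U_i|,\beta_i)\le
4c_2\bigl(\beta^{1-\gamma}m+\beta^{\gamma/2}f\bigr).
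\]
These bounds form geometric series, so
$\sum_i\min(|U_i|,\beta_i)=O(k^{1-\gamma}m+k^{\gamma/2}f)$. By
Rule~\ref{rule:large} and since $\beta_i<2k$,
\[
|U_i|=O\bigl(\min(|U_i|,\beta_i)\log(m+2)+\sqrt k\,M_i\bigr).
\]
The lemma follows, as $\sum_iM_i\le5m$ and $\sqrt k\le k^{1-\gamma}$.
\end{proof}

\subsection{Computing a reference}
\label{sec:reference}

Let $G$ be connected. Call a set $S\subseteq V$ \emph{feasible} if all
its vertices are intact in some common layout. We show that feasibility
can be tested, and that minimal infeasible sets have bounded size.

Let $\Gamma_S$ be the graph whose \emph{nodes} are the ordered pairs
$(a,b)$ with $a\not\sim b$ and $\{a,b\}\cap S\neq\emptyset$. Two nodes
$(a,b)$ and $(d,c)$ are \emph{linked} if $\dist(a,d)+\dist(b,c)\le2$.
They are \emph{joined} if they lie in the same component of $\Gamma_S$.
For instance, if $a\in S$ and $b,c$ are in the same component of
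$G-N[a]$, then $(a,b)$ and $(a,c)$ are joined in $\Gamma_{\{a\}}$.

\begin{lemma}
\label{lem:feasible}
The set $S$ is feasible if and only if no node $(a,b)$ of $\Gamma_S$ is
joined to its reverse $(b,a)$. A layout in which $S$ is intact can then
be found in polynomial time.
\end{lemma}

\begin{proof}
Let $S$ be intact in $x$. If $a\prec_x b$ and $(a,b)$ is linked to
$(d,c)$, then $x(c)-x(d)>-1$, so $d\prec_x c$. This proves necessity.

Conversely, assume that no node is joined to its reverse. Reversal then
pairs up the components of $\Gamma_S$. Taking one component from each
pair gives a system in which all vertices of $S$ are complete, and
every up step has an end in $S$. By Lemma~\ref{lem:system}, it suffices
to exclude a shortest bad cycle.

Suppose that its length is at least $5$. By Lemma~\ref{lem:shortest},
no vertex of $S$ lies between two up steps of the cycle. By the same
lemma, the cycle has three consecutive up steps. The middle one has no
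end in $S$, a contradiction.

We cannot have $a\to b\to c$ with $\dist(a,c)\le2$, since $(a,b)$ would
be linked to $(c,b)$. Nor can we have $a\to b\sim c\to d\sim a$, since
$(a,b)$ would be linked to $(d,c)$. The only remaining bad cycle is
$a\to b\to c\to a$, where we may assume $a,b\in S$. Then $N[a]$
separates $b$ from $c$, and $N[b]$ separates $a$ from $c$. A shortest
path from $c$ to $\{a,b\}$ thus meets both $N[a]$ and $N[b]$, so its
penultimate vertex is adjacent to both $a$ and $b$. This gives $b\to
c\to a$ with $\dist(b,a)=2$, which we have excluded.
\end{proof}

\begin{lemma}
\label{lem:sixteen}
If $S$ is feasible and two nodes are joined in $\Gamma_S$, then they
are joined in $\Gamma_{S'}$ for some $S'\subseteq S$ with $|S'|\le16$.
\end{lemma}

\begin{proof}
Fix a path between the two nodes and a layout $x$ in which $S$ is
intact. After reflecting $x$, every node $p=(a,b)$ of the path has
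$a\prec_x b$. Let $\alpha$ and $\omega$ be the first and last vertices
of $S$. Let
\[
K(p)=\{u\in S: x(a)-1<x(u)<x(b)+1\},
\]
and let $u^-$ and $u^+$ be its first and last vertices. Call $p$
\emph{narrow} if $K(p)$ is a clique, and \emph{wide} otherwise. We
prove three facts.
\begin{enumerate}[(i)]
\item \emph{A wide node is joined to $(\alpha,\omega)$ using only
$\alpha$, $\omega$ and three more vertices of $S$.} By symmetry let
$a\in S$. Then $(a,b)$ is linked to $(u^-,b)$. As $u^-\prec_x u^+$,
Lemma~\ref{lem:sides} and its mirror image join this node successively
to $(u^-,u^+)$, $(u^-,\omega)$ and $(\alpha,\omega)$.

\item \emph{Linked narrow nodes $p=(a,b)$ and $q=(d,c)$ have
$K(p)=K(q)$.} Otherwise, by symmetry, some $u\in K(q)$ has $b\prec_x
u$. Then $c\ne b$, so $a\sim d$. A vertex $s\in\{a,b\}\cap S$ now
satisfies $x(s)>x(d)-1$ and $s\prec_x u$. So $s\in K(q)$, and $q$ is
wide.

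\item \emph{The ends of a path of narrow nodes are joined using four
vertices of $S$.} By (ii), $u^-$ and $u^+$ are constant along the path.
Project $(a,b)$ to $(u^-,b)$ if $a\in S$, and to $(a,u^+)$ if $b\in S$.
Exactly one case applies, and each node is linked to its projection.
Let $(a,b)$ and $(d,c)$ be linked. If they fall under the same case,
their projections are linked. Otherwise, say $a,c\in S$ and $b,d\notin
S$. Then $a\sim d$ and $b\sim c$, so
\[
x(u^-)-1\le x(a)-1<x(d)<x(c)-1<x(u^-).
\]
Thus $u^-\sim d$, and symmetrically $b\sim u^+$. The projections are
again linked. So it is enough to use $u^-$, $u^+$ and one vertex from
each end node.
\end{enumerate}
If all nodes of our path are narrow, apply (iii). Otherwise apply (i)
to the earliest and the latest wide node on the path, and (iii) to the
parts before and after them. This uses at most $2+3+3+4+4=16$ vertices.
\end{proof}

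\begin{theorem}
\label{thm:reference}
Given any graph $G$, one can compute in polynomial time a layout of $G$
with at most $34\opt(G)$ affected vertices.
\end{theorem}

\begin{proof}
We may assume that $G$ is connected. We first show that a set $S$ is
feasible if all its subsets of size at most $17$ are. Let
$p_0,p_1,\dots$ be a path in $\Gamma_S$. By induction, $p_0$ is joined
to $p_j$ in $\Gamma_{S_j}$ for some $S_j\subseteq S$ with $|S_j|\le16$.
Indeed, add to $S_j$ a vertex of $S$ that occurs in $p_{j+1}$, and
apply Lemma~\ref{lem:sixteen} to the resulting feasible set. As $S_j$
is feasible, $p_j$ is never the reverse of $p_0$. So $S$ is feasible by
Lemma~\ref{lem:feasible}.

Now start from $U=V$. While $U$ is infeasible, find an inclusion-wise
minimal infeasible subset with Lemma~\ref{lem:feasible}, and remove it
from $U$. The removed sets are disjoint and have size at most $17$.
Each contains one of the at most $2\opt(G)$ affected vertices of a
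fixed optimal layout. We end with a feasible set $U$ such that
$|V\setminus U|\le34\opt(G)$, and Lemma~\ref{lem:feasible} gives the
layout.
\end{proof}

\subsection{Kernelization algorithm}

\begin{theorem}
\label{thm:kernel}
\PIC{} has a kernel with $O(k^{5/3}\log k)$ vertices. More precisely,
one can in polynomial time either conclude that $\opt(G)>k$, or find an
induced subgraph $G'$ of this size with
$\min(\opt(G'),k+1)=\min(\opt(G),k+1)$.
\end{theorem}

\begin{proof}
Compute the layout $x$ of Theorem~\ref{thm:reference}, and let $X$ be
its set of affected vertices. If $|X|>34k$, return a fixed negative
instance. Otherwise apply Rules~\ref{rule:cc} to~\ref{rule:long}
exhaustively, with $\gamma=1/3$. Each application is safe, takes
polynomial time and deletes at least one vertex.

Consider a component of the reduced graph that contains $m$ vertices of
$X$. Every layer other than the first and the last has
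$f_i\le\min(k,M_i^2)\le\sqrt k\,M_i$. Moreover
$\kappa\le\min(k,m^2)\le\sqrt k\,m$. Hence $f\le7\sqrt k\,m$. By
Lemma~\ref{lem:size}, the component has
\[
O\bigl((k^{2/3}m+k^{1/6}k^{1/2}m)\log k\bigr)=O(k^{2/3}m\log k)
\]
vertices. The values of $m$ sum to at most $34k$.
\end{proof}

\subsection{The limit of vertex deletion}

\begin{theorem}
\label{thm:extremal}
\begin{enumerate}[(i)]
\item Every graph $G$ with $\opt(G)=k$ has an induced subgraph $G'$
with $O(k^{3/2}\log k)$ vertices and $\opt(G')=k$.
\item For every large $k$ there is a graph $G$ with $k<\opt(G)=O(k)$,
in which every induced subgraph $G'$ with $\opt(G')>k$ has
$\Omega(k^{3/2})$ vertices.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), take an optimal layout and its affected vertices as the
reference, and apply the rules with $\gamma=1/2$. Over all components,
the values of $m$ sum to at most $2k$, and those of $f$ to at most
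$4k$. By Lemma~\ref{lem:size}, $O((k^{3/2}+k^{5/4})\log k)$ vertices
remain.

For (ii), we build a tree $H$ that depends on an integer $r\ge1$. Take
a path, the \emph{spine}, through vertices $t_0,\dots,t_{r+1}$ in this
order. The segments from $t_0$ to $t_1$ and from $t_r$ to $t_{r+1}$
have $3$ edges, and the other segments have $5$ edges. For $1\le j\le
r$, attach a pendant path $t_ja_jp_jb_jc_jq_j$.

Let $\ell=\lceil\sqrt{k+1}\,\rceil$. To obtain $G$, replace each $p_j$
and each $q_j$ by a clique of $\ell$ true twins, and each $t_j$ by a
clique $T_j$ of $\ell^2$ true twins.

\begin{claim}
We have $\opt(G)\ge\ell^2>k$.
\end{claim}

\emph{Proof.} Suppose that some layout has fewer than $\ell^2$ fill
edges. Keep one vertex of each clique, independently and uniformly at
random. A fill edge that meets some $T_j$, or joins two of the cliques
of size $\ell$, survives with probability at most $\ell^{-2}$. So $H$
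has a layout in which all the $t_j$ are intact and no two of
$p_1,q_1,\dots,p_r,q_r$ are close.

The segment from $t_{j-1}$ to $t_j$ avoids the closed neighborhood of
every other $t_i$. Hence $t_0,\dots,t_{r+1}$ appear in this order, up
to reflection, and delimit $r+1$ gaps. The path $p_jb_jc_jq_j$ avoids
$N[t_j]$, and the whole pendant path avoids $N[t_{j-1}]\cup
N[t_{j+1}]$. So $p_j$ and $q_j$ lie together in one gap. The two outer
gaps have length less than $3$ and cannot hold such a pair. The $r-1$
inner gaps have length less than $5$ and cannot hold two pairs. As
there are $r$ pairs, this is a contradiction. \hfill$\diamond$

\medskip
Now fix $1\le i\le r$ and lay out $H$ as follows. Stretch the spine,
giving length $0.8$ to the edges of its outer segments and $0.96$ to
the others. Place $(a_j,p_j,b_j,c_j,q_j)$, relative to $t_j$, at
\[
\begin{cases}
(0.6,\ 1.2,\ 1.6,\ 2,\ 2.4)&\text{if }j<i,\\
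(-0.6,\ -1.2,\ -0.4,\ 0.4,\ 1.2)&\text{if }j=i,\\
(-0.6,\ -1.2,\ -1.6,\ -2,\ -2.4)&\text{if }j>i.
\end{cases}
\]
The vertices of the form $t_j$, $p_j$ or $q_j$ are pairwise at distance
at least $1.2$. The only close non-adjacent pairs that contain some
$t_j$ are $t_ib_i$ and $t_ic_i$. Every vertex of $H$ is close to $O(1)$
others.

Put each clique at the position of its vertex, and perturb slightly.
The resulting layout of $G$ has two fill edges at each vertex of $T_i$,
and at most $c_3r\ell$ other fill edges, for an absolute constant
$c_3$. Choose $r=\lfloor k/(2c_3\ell)\rfloor=\Theta(\sqrt k)$. Then
$\opt(G)\le2\ell^2+k/2=O(k)$. Moreover, an induced subgraph that keeps
at most $k/4$ vertices of $T_i$ has optimum at most $k$. This holds for
every $i$, so $\opt(G')>k$ requires more than $rk/4=\Omega(k^{3/2})$
vertices.
\end{proof}

\section{A special case: \BCC}
\label{sec:bcc}

A \emph{bi-clique chain graph} is a graph whose vertices can be split
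into two cliques, so that the neighborhoods of the vertices of one
clique in the other are nested. The complements of these graphs are the
\emph{bipartite chain graphs}. The \BCC{} problem asks whether at most
$k$ edge additions turn a given graph into a bi-clique chain graph. No
bipartition is prescribed. By complementation, this is equivalent to
\BCD{}, where at most $k$ edges are deleted to obtain a bipartite chain
graph. Here the local budgets are not needed.

\begin{theorem}
\BCC{} has a kernel with $O(k^{3/2})$ vertices.
\end{theorem}

\begin{proof}
For a graph $H$, let $H^+$ be obtained by adding a universal vertex
$o$. In an ordering of $H^+$ as in Theorem~\ref{thm:char}(iii), the
vertices before $o$ and those after $o$ form two cliques with nested
neighborhoods. Conversely, two such cliques give an ordering of this
kind. So $H$ is a bi-clique chain graph exactly when $H^+$ is a proper
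interval graph, and $(G,k)$ is a positive instance exactly when
$\opt(G^+)\le k$.

Apply Theorem~\ref{thm:reference} to $G^+$, and reject if more than
$34k$ vertices are affected. Otherwise let $X$ consist of $o$ and the
affected vertices. There are at most three layers, since every vertex
is close to $o$. As long as Lemma~\ref{lem:layer} applies with
$\beta=k$, delete the vertex that it provides. This is safe and never
deletes $o$. At the end, each $U_i$ has $O(k\log k+k^{3/2})$ vertices.
We return the remaining graph without $o$.
\end{proof}

\begin{corollary}
\label{cor:bcd}
\BCD{} has a kernel with $O(k^{3/2})$ vertices.
\end{corollary}

\section{Conclusion}

We have reduced the kernel for \PIC{} from $O(k^3)$ to $O(k^{5/3}\log
k)$ vertices. We have also shown that $3/2$ is the exact exponent for
induced subgraphs that preserve the optimum. Two questions remain.
First, can the exponent $3/2$ be reached in polynomial time? Our rules
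reach it when they are given a completion with $O(k)$ edges, whereas
Theorem~\ref{thm:reference} only controls the number of affected
vertices. Second, can other kinds of rules give a linear vertex kernel?
Theorem~\ref{thm:extremal} says nothing about rules that add edges,
change $k$ or replace parts of the graph by gadgets.

\end{document}
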